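\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nsp}[1]{|#1|_{\rm sp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The critical growth of a confining magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Truc showed that a magnetic field larger than $CD^{-2}$, where $D$ is the distance to the boundary, makes the magnetic Schr\"odinger operator essentially self-adjoint when $C>1$ (its direction being continuous at the boundary if $d\ge3$). They asked for the best constant, which they located in $[\sqrt3/2,1]$. For radial fields in the disk it is known to be $\sqrt3/2$. We prove that in general it is $1$, in every dimension $d\geq2$. More precisely, we give an integral test on a lower bound $w(D)$ which is sufficient on arbitrary domains and is also necessary. For $d\ge3$ we find the logarithmic modulus of continuity of the direction which is needed at the critical constant. The counterexamples come from a way of replacing an electric potential by a magnetic field of at least the same size.
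\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $\Omega$ be a domain in $\R^d$, $d\ge2$, and let $D(x)$ be the distance from $x$ to $\pa\Omega$. A smooth real $1$-form $A$ on $\Omega$ defines the magnetic field $B=dA$ and the operator $H_A=-(\nabla-iA)^2$ on $C_0^\infty(\Omega)$. The field is called {\it confining} if $H_A$ is essentially self-adjoint, so that the quantum evolution needs no boundary condition. We want to know exactly which lower bounds on the strength of $B$ force it to be confining.

\subsection{Previous works}
The question was raised by Colin de Verdi\`ere and Truc \cite{CT}. They proved that $B$ is confining in the following two cases.
\begin{itemize}
\item $d=2$, $\pa\Omega$ is compact with finitely many components, and $|B|\ge D^{-2}$ near $\pa\Omega$ (\cite{CT}, Theorem 3.1).
\item $d\ge3$, the metric boundary of $\Omega$ is compact, the direction of $B$ extends continuously to it, and $\nsp B\ge(1+\eta)D^{-2}$ near $\pa\Omega$ for some $\eta>0$ (\cite{CT}, Theorem 3.2).
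\end{itemize}
They gave non-confining radial fields with $|B|\sim cD^{-2}$ for all $0<c<\sqrt3/2$, and left the optimal constant as an open problem.

G.~Nenciu and I.~Nenciu \cite{NN2} solved this problem in the unit disk for radial fields and mild perturbations of them. In that class the constant is $\sqrt3/2$, and they also found the optimal logarithmic correction. As far as we know, the general case has remained open. For the planar Dirac operator the optimal constant is $1/2$ \cite{NNO}. For an electric potential it is $3/4$, and the full hierarchy of logarithmic corrections is given in \cite{NN1}.

Our sufficient conditions use the Agmon method of \cite{Ag,NN1} and the commutator bound of \cite{AHS,CT}. Our counterexamples use the zero modes of Aharonov and Casher \cite{AC}. Such modes were studied for infinitely many solenoids in \cite{GS,RSh}, and Hardy inequalities for arrays of solenoids appear in \cite{MOR}. The effect we exploit is analogous to the potential created by many small holes \cite{CM}. It is known from \cite{Du,Iw} that a large field with oscillating direction may have little spectral effect, and our oscillations are corrugations of the kind used in convex integration \cite{Gr}.

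\subsection{Rough description of the results}
The optimal constant is $1$. More precisely, for a regular function $w$, the bound $\nsp B\ge w(D)$ forces confinement if and only if
\begin{equation}\label{test}
I(w):=\int_0^\delta t\,\exp\Big(2\int_t^\delta\sqrt{w(s)}\,ds\Big)\,dt=+\infty .
\end{equation}
Sufficiency requires no assumption on the domain. Necessity holds for every planar domain whose boundary contains a smooth arc or an isolated point, and for a solid torus when $d\ge3$. In the disk we also give an exact criterion for arbitrary continuous radial lower bounds.

For $d\ge3$ these statements concern fields whose direction satisfies a Dini condition at the boundary. Under this condition one can take $\eta=0$ in the theorem of \cite{CT}. With mere continuity one cannot, and with no hypothesis on the direction no growth is sufficient.

Here is why the constant is $1$. A thin solenoid of flux $2\pi(1-\alpha)$ is a positive field, but the particle perceives it as a flux $-2\pi\alpha$. A dense array of such solenoids can therefore cancel a smooth field $V\ge0$. What is left behaves like the {\it electric} potential $V$. Split a field $cD^{-2}$ into $bD^{-2}$ and $(c-b)D^{-2}$, and treat the second part in this way. The first part acts as a potential $b^2D^{-2}$, so the total barrier is $(b^2+c-b)D^{-2}$. For $b=1/2$ this is $(c-\frac14)D^{-2}$, which is below the electric threshold $\frac34D^{-2}$ exactly when $c<1$.

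\subsection{Open problems}
\begin{itemize}
\item Our counterexamples have very high peaks. What is the optimal constant if one also requires $|B|\le KD^{-2}$, for a given $K$?
\item Can the optimal constant of a particular planar domain, with fractal boundary, be less than $1$?
\end{itemize}

\section{Definitions and background results}

\subsection{The domain and the field}
Throughout, $\Omega\ne\R^d$ is a connected open set, and ``near the boundary'' means on $\{D<\delta\}$ for some $\delta>0$. As in \cite{CT}, $d_R$ is the length distance in $\Omega$, $\widehat\Omega$ is the completion of $(\Omega,d_R)$, and $\Omega_\infty=\widehat\Omega\setminus\Omega$ is the metric boundary. We have $D(x)=\min_{y\in\Omega_\infty}d_R(x,y)$, the minimum being attained along a shortest segment from $x$ to $\pa\Omega$.

We identify $2$-forms with antisymmetric matrices and put $B\cdot N=\sum_{j<k}b_{jk}N_{jk}$. The spectral norm $\nsp B$ is half the trace norm. It is dual to the operator norm:
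\begin{equation}\label{dual}
\nsp B=\max\{B\cdot N:\ |N|_{\rm op}\le1\}.
\end{equation}
For $d\le3$ both norms are the Euclidean norm. For $d=2$ we view $B$ as a function and $A$ as a vector field, and we write $\nabla^\perp=(-\pa_2,\pa_1)$. The potential $\nabla^\perp\Psi$ then has field $\Delta\Psi$.

\begin{definition}
Let $\omega$ be continuous and nondecreasing, with $\omega(0)=0$. The direction $n=B/\nsp B$ {\rm has modulus $\omega$ at the boundary} if there are $\delta>0$ and forms $n(y)$, $y\in\Omega_\infty$, of spectral norm $1$, such that $\nsp{n(x)-n(y)}\le\omega(d_R(x,y))$ whenever $x\in\Omega$ and $d_R(x,y)\le\delta$.
\end{definition}
If $\Omega_\infty$ is compact, the continuity hypothesis of \cite{CT} says that $n$ has some modulus.

\subsection{Profiles}
\begin{definition}
A {\rm profile} is a function $w(t)=\lambda(t)^2/t^2$ on an interval $(0,\delta]$, where $\lambda$ is continuous and lies between two positive constants. It is {\rm tame} if $\lambda$ has bounded variation, for instance if $\lambda$ is monotone.
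\end{definition}
Whether $I(w)$ is finite does not depend on $\delta$. It is also unchanged if $\lambda$ is replaced by $\tilde\lambda$ with $\int_0|\lambda-\tilde\lambda|\,dt/t<\infty$.

\subsection{Standard tools}
Put $\nabla_A=(\nabla_j)=\nabla-iA$ and $h_A(u)=\|\nabla_Au\|^2$. In this subsection $u$ is Lipschitz with compact support in $\Omega$.

From $[\nabla_j,\nabla_k]=-ib_{jk}$ we get $|\int b_{jk}|u|^2|\le\|\nabla_ju\|^2+\|\nabla_ku\|^2$. Let $N$ be a constant $2$-form with $|N|_{\rm op}\le1$. Summing over the planes of a basis in which $N$ is block diagonal gives, as in \cite{CT},
\begin{equation}\label{basic}
h_A(u)\ge\int_\Omega (B\cdot N)\,|u|^2 .
\end{equation}
For a locally finite family of real Lipschitz functions with $\sum\phi_j^2=1$, the IMS formula reads $h_A(u)=\sum h_A(\phi_ju)-\int\sum|\nabla\phi_j|^2|u|^2$.

The diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ transfers the usual Sobolev and Hardy inequalities to $h_A$, with constants independent of $A$:
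\begin{align}
\|u\|_{L^3}^2&\le C\big(h_A(u)+\|u\|^2\big) &&\text{if } d=2,\label{sob}\\
\|u/D\|^2&\le C\,h_A(u) &&\text{if $\Omega$ is bounded and smooth.}\label{hardy}
\end{align}

Let $V\ge0$ be smooth and $E>0$. Then $H_A+V$ is essentially self-adjoint if and only if $(H_A+V+E)v=0$ has no nonzero solution in $L^2(\Omega)$ (\cite{RS}, Theorem X.26). Such solutions are smooth. If $(H_A+E)v=0$ and $f$ is real and Lipschitz with compact support in $\Omega$, integration by parts gives
\begin{equation}\label{agmon}
h_A(fv)+E\|fv\|^2=\int_\Omega|\nabla f|^2|v|^2 .
\end{equation}

\section{Main results}

\begin{theorem}\label{T2}
Let $d=2$ and let $w$ be a profile.

{\rm(i)} If $I(w)=\infty$, every field with $|B|\ge w(D)$ near the boundary is confining.

{\rm(ii)} Suppose that $w$ is tame and $I(w)<\infty$. Let $y_0$ be an isolated point of $\pa\Omega$, or a point near which $\pa\Omega$ is a smooth curve. Let $W\ge0$ be continuous on $\Omega$, with $W\le w(D)$ near $y_0$. Then there is a smooth $A$ such that $B\ge W$ on $\Omega$ and $H_A$ is not essentially self-adjoint.
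\end{theorem}

For $d\ge3$, let $\T$ be the smooth solid torus of Section \ref{torus}, and put
\[ p=2\ \text{ if } d=3,\qquad p=1\ \text{ if } d\ge4 .\]

\begin{theorem}\label{Td}
Let $d\ge3$ and let $w$ be a profile.

{\rm(i)} Suppose that $I(w)=\infty$, that $\nsp B\ge w(D)$ near the boundary, and that the direction of $B$ has a modulus $\omega$ with $\int_0\omega(t)^p\,dt/t<\infty$. Then $B$ is confining.

{\rm(ii)} If $w$ is tame and $I(w)<\infty$, there is a non-confining field on $\T$ with $\nsp B\ge w(D)$ near the boundary, whose direction is smooth up to the boundary.

{\rm(iii)} There is a non-confining field on $\T$ with $\nsp B\ge D^{-2}$ near the boundary, whose direction has modulus $K|\log t|^{-1/p}$ for some $K$.
\end{theorem}

Thus, for fields with $\nsp B\ge D^{-2}$, moduli of order $|\log t|^{-\alpha}$ guarantee confinement exactly when $\alpha>1/p$.

Put $L_1=\log(1/t)$ and $L_{j+1}=\log L_j$.

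\begin{corollary}\label{cor}
In every dimension $d\ge2$, the optimal constant in the theorems of \cite{CT} is $1$. Moreover, for $k\ge1$ and $c\ge0$, the profile
\[ w(t)=\frac1{t^2}\Big(1-\frac1{L_1}-\frac1{L_1L_2}-\dots-\frac{c}{L_1\cdots L_k}\Big) \]
forces confinement, in the sense of Theorems \ref{T2} and \ref{Td}, if and only if $c\le1$. (For $k=1$ the bracket is $1-c/L_1$.)
\end{corollary}

\begin{proof}
We have $I(Ct^{-2})<\infty$ exactly when $C<1$. The displayed profile is tame near $0$, and the integrand in (\ref{test}) is comparable to $(tL_1\cdots L_{k-1}L_k^c)^{-1}$.
\end{proof}

Both parts (i) follow from one criterion, which only involves one component of $B$ in each approach region to the boundary.

\begin{theorem}\label{Tgen}
Let $d\ge2$, $0<\gamma<1$, and let $w$ be a profile on $(0,\delta]$ with $I(w)=\infty$. Suppose that for each $y\in\Omega_\infty$ there is a constant $2$-form $N_y$ with $|N_y|_{\rm op}\le1$ such that
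\begin{equation}\label{H}
B(x)\cdot N_y\ge w(D(x))\quad\text{whenever } D(x)<\delta \text{ and } d_R(x,y)\le D(x)^\gamma .
\end{equation}
Then $B$ is confining.
\end{theorem}

The optimality statements rest on the next theorem.

\begin{theorem}\label{Ttr}
Let $d=2$. Let $A_0$ be a smooth potential with field $B_0$, and let $V\ge0$ be smooth with $B_0+V\ge0$. If $H_{A_0}+V$ is not essentially self-adjoint, then there is a smooth $A$ such that $B\ge B_0+V$ and $H_A$ is not essentially self-adjoint.
\end{theorem}

In the disk, this mechanism is the only way in which a radial lower bound can fail to confine.

\begin{theorem}\label{Tdisk}
Let $\Omega$ be the unit disk and let $W>0$ be continuous on $[0,1)$. The following are equivalent.

{\rm(a)} Every field with $|B(x)|\ge W(|x|)$ near the boundary is confining.

{\rm(b)} For every smooth real function $a$ on $(0,1)$, the operator
\[ \mathcal L_a=-\frac{d^2}{dr^2}-\frac1r\frac d{dr}+a^2+\Big(W-a'-\frac ar\Big)_+ \]
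in $L^2(r\,dr)$ is in the limit point case at $r=1$.
\end{theorem}

Finally, some hypothesis on the direction is unavoidable.

\begin{proposition}\label{Pball}
Let $\Omega$ be the unit ball of $\R^d$, $d\ge3$. For every continuous function $W$ on $\Omega$ there is a non-confining field with $\nsp B\ge W$.
\end{proposition}

\section{Proof of the sufficient conditions}

\subsection{Agmon estimates}
The following lemma is a version, for arbitrary domains, of the criteria of \cite{NN1} and \cite[Appendix A]{NN2}.

\begin{lemma}\label{Lag}
Let $w$ be a profile on $(0,\delta]$ with $I(w)=\infty$. Suppose that $h_A(u)\ge\int_{D<\delta}w(D)|u|^2-C_0\|u\|^2$ for all $u\in C_0^\infty(\Omega)$, with $C_0\ge0$. Then $H_A$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
Put $\Lambda(t)=\exp(-\int_t^\delta\sqrt w)$. For $0<\tau\le t\le\delta$ define
\[ S(t)=\frac{\tau^2}{\Lambda(\tau)^2}+\int_\tau^t\frac{s\,ds}{\Lambda(s)^2},\qquad g=\sqrt{S}-\sqrt{S(\tau)},\qquad F_\tau=\Lambda g .\]
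Extend $F_\tau$ by $0$ for $t\le\tau$ and by a constant for $t\ge\delta$. Since $(t^2\Lambda^{-2})'=2(1-\lambda)S'\le2S'$, we have $t^2\Lambda^{-2}\le2S$. Also $2gg'\le S'$. Hence, on $(\tau,\delta)$,
\[ F_\tau'^2-wF_\tau^2=2\sqrt w\,\Lambda^2gg'+\Lambda^2g'^2\le\lambda+\frac{t^2\Lambda^{-2}}{4S}\le\sup\lambda+\frac12=:C_1 .\]
On $[\tau,2\tau]$ we have $\Lambda\le2^{\sup\lambda}\Lambda(\tau)$. So $S(t)-S(\tau)\ge cS(\tau)$ for $t\ge2\tau$, with $c>0$ independent of $\tau$, and therefore $g(t)^2\ge c'\int_\tau^ts\Lambda^{-2}ds$. As $I(w)=\infty$, it follows that $F_\tau(t)\to\infty$ as $\tau\to0$, for every $t>0$.

Let $v\in L^2$ solve $(H_A+C_0+1)v=0$. Apply (\ref{agmon}) to $f=F_\tau(D)\zeta(x/R)$, where $\zeta\in C_0^\infty(\R^d)$ equals $1$ near $0$, and let $R\to\infty$. Since $F_\tau$, $F_\tau'$ and $wF_\tau^2$ are bounded and $|\nabla D|\le1$, we obtain
\[ \|F_\tau(D)v\|^2\le\int_{D<\delta}\big(F_\tau'^2-wF_\tau^2\big)(D)\,|v|^2\le C_1\|v\|^2 .\]
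Letting $\tau\to0$, Fatou's lemma gives $v=0$.
\end{proof}

\subsection{Lower bounds for the magnetic Dirichlet integral}
Write $L=\log(1/D)$.

\begin{lemma}\label{Llow}
Assume (\ref{H}). There is $C$ such that, for all small $\delta'>0$ and some $C_0\ge0$,
\[ h_A(u)\ge\int_{D<\delta'}\Big(w(D)-\frac{C}{D^2L^2}\Big)|u|^2-C_0\|u\|^2,\qquad u\in C_0^\infty(\Omega). \]
\end{lemma}

\begin{proof}
Put $\mu=\sqrt\gamma$ and fix $\beta>1$ with $\beta\mu<1$, so that $\beta\gamma<\mu$. Define
\[ \tau_k=\exp(-\beta^k),\qquad \ell_k=\tau_k^\mu,\qquad S_k=\{\tau_{k+1}\le D\le\tau_{k-1}\}. \]
Choose $k_0$ so large that $\tau_{k_0}<\delta$ and that $\tau_{k-1}\le\ell_k$ and $3\ell_k\le\tau_{k+1}^\gamma$ for $k>k_0$.

{\it Partition of one layer.} Fix $k>k_0$. Let $(x_j)$ be a maximal $\ell_k$-separated subset of $S_k$ for $d_R$. Choose $y_j\in\Omega_\infty$ with $d_R(x_j,y_j)=D(x_j)$, and put $h_j=(2-d_R(\cdot,x_j)/\ell_k)_+$. If $x\in S_k$ and $h_j(x)>0$, then $d_R(x,y_j)\le3\ell_k\le D(x)^\gamma$, so
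\begin{equation}\label{patch}
B(x)\cdot N_{y_j}\ge w(D(x)).
\end{equation}
The Euclidean balls of centre $x_j$ and radius $\tau_{k+1}/2$ lie in $\Omega$ and are disjoint. Hence the family $(h_j)$ is locally finite, and at most $M=C\tau_{k+1}^{-d}$ of its members are nonzero at any point. By maximality, $\max_jh_j\ge1$ on $S_k$.

Put $m=\beta^k$, so that $M^{1/m}\le C$, and define $\phi_{kj}=h_j^m/(\sum_ih_i^{2m})^{1/2}$ near $S_k$. H\"older's inequality gives, on $S_k$,
\[ \sum_j|\nabla\phi_{kj}|^2\le\frac{m^2}{\ell_k^2}\,\frac{\sum_jh_j^{2m-2}}{\sum_jh_j^{2m}}\le\frac{m^2M^{1/m}}{\ell_k^2}\le CL^2D^{-2\beta\mu}\le\frac{C}{D^2L^2}. \]
Here we used $m\le\beta L$, $\ell_k\ge D^{\beta\mu}$ and $\beta\mu<1$. The constants do not depend on $k$.

{\it Gluing the layers.} For $k>k_0$ let $\theta_k=\cos\big(\frac\pi2(\log_\beta L-k)\big)$ on $S_k$, and $\theta_k=0$ elsewhere. Define $\theta_{k_0}$ in the same way on $\{D\le\tau_{k_0}\}$, and let it equal $1$ elsewhere. Then $\sum\theta_k^2=1$. Moreover $\sum|\nabla\theta_k|^2$ is at most $C(DL)^{-2}$ on $\{D\le\tau_{k_0}\}$ and vanishes elsewhere.

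Apply the IMS formula to the partition formed by $\theta_{k_0}$ and the $\theta_k\phi_{kj}$. Use $h_A(\theta_{k_0}u)\ge0$, and use (\ref{basic}) and (\ref{patch}) for the other terms. This gives
\[ h_A(u)\ge\int_{D\le\tau_{k_0}}\Big((1-\theta_{k_0}^2)\,w(D)-\frac C{D^2L^2}\Big)|u|^2 .\]
Since $\theta_{k_0}=0$ on $\{D\le\tau_{k_0+1}\}$, the lemma follows.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{Tgen}]
Near $0$, the function $w(t)-C(t\log t)^{-2}$ is a profile whose $\lambda$ differs from that of $w$ by $O(|\log t|^{-2})$. It therefore satisfies (\ref{test}). Apply Lemmas \ref{Llow} and \ref{Lag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Suppose that $|B|\ge w(D)$ on $\{D<\delta\}$, with $\delta<1$. For $y\in\Omega_\infty$, the set $\{x\in\Omega: d_R(x,y)<\delta\}$ is connected, because $d_R$ is a length distance. It is contained in $\{D<\delta\}$, so $B$ has constant sign on it. Thus (\ref{H}) holds with $N_y=\pm dx_1\wedge dx_2$, $\gamma=1/2$ and $\delta^2$ in place of $\delta$.
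\end{proof}

\begin{proof}[Proof of Theorem \ref{Td}(i)]
By (\ref{dual}), choose $N_y$ with $|N_y|_{\rm op}\le1$ and $n(y)\cdot N_y=1$. Then $n(x)\cdot N_y\ge1-\nsp{n(x)-n(y)}$. If $d=3$, then $N_y=n(y)$ and $n(x)\cdot N_y=1-\frac12|n(x)-n(y)|^2$. In both cases (\ref{H}) holds near the boundary with $\gamma=1/2$ and the profile $w(t)(1-\omega(\sqrt t)^p)$. This profile satisfies (\ref{test}), since $\int_0\omega(\sqrt t)^p\,dt/t<\infty$.
\end{proof}

The same computation, with an arbitrary modulus and $\nsp B\ge(1+\eta)D^{-2}$, gives (\ref{H}) with $w=t^{-2}$. So Theorem \ref{Tgen} contains Theorem 3.2 of \cite{CT}.

\section{Examples of non-confining fields}

\subsection{Approximate solutions}
Given $A$ and a smooth $V\ge0$, put $q(\varphi)=h_A(\varphi)+\int(V+1)|\varphi|^2$.

\begin{lemma}\label{Lapp}
Suppose that $H_A+V$ is essentially self-adjoint. Let $u\in L^2(\Omega)\cap C^2(\Omega)$ satisfy
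\begin{equation}\label{res}
|\langle(H_A+V+1)u,\varphi\rangle|\le\kappa\,q(\varphi)^{1/2},\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}
If a function $U\ge0$ satisfies $\int U|\varphi|^2\le q(\varphi)$ for all $\varphi\in C_0^\infty(\Omega)$, then $\int U|u|^2\le\kappa^2$.
\end{lemma}

\begin{proof}
By the Riesz theorem there is $v$ in the form closure of $C_0^\infty(\Omega)$ with $q(v)\le\kappa^2$ and $(H_A+V+1)(u-v)=0$ in the sense of distributions. Since $u-v\in L^2$, we have $u=v$. The inequality for $U$ extends to $v$ by Fatou's lemma.
\end{proof}

\subsection{Replacing a potential by a field: proof of Theorem \ref{Ttr}}
Let $u$ solve $(H_{A_0}+V+1)u=0$ with $\|u\|=1$. Put $K=1+|u|+|\nabla_{A_0}u|$, a continuous function on $\Omega$, and let $\varepsilon>0$ be small.

Fix a smooth radial $\eta\ge0$ of integral $1$, supported in the unit disk, and put $G=\eta*\log|\cdot|-\log|\cdot|$. Then $G\ge0$, $G$ vanishes outside the unit disk, and $G+\log|\cdot|$ is smooth. With $G_r=G(\cdot/r)$ and $\eta_r=r^{-2}\eta(\cdot/r)$, we have
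\begin{equation}\label{G}
\Delta G_r=2\pi(\eta_r-\delta_0),\qquad \|G_r\|_{L^2}+\|\nabla G_r\|_{L^{3/2}}=O(r^{1/3})\quad(r\to0).
\end{equation}

{\it Step 1: choice of the solenoids.} We choose distinct points $x_j$ with no accumulation point in $\Omega$, numbers $0<\alpha_j<1$, and radii $0<\sigma_j\le r_j$. The closed disks of centre $x_j$ and radius $r_j$ will form a locally finite family in $\Omega$. Put
\begin{gather*}
b_1=2\pi\sum_j\alpha_j\eta_{r_j}(\cdot-x_j),\qquad b_2=2\pi\sum_j(1-\alpha_j)\eta_{\sigma_j}(\cdot-x_j),\\
\chi=\sum_j\big(\alpha_jG_{r_j}+(1-\alpha_j)G_{\sigma_j}\big)(\cdot-x_j)\ \ge0 .
\end{gather*}
We claim that the choice can be made so that
\begin{equation}\label{three}
V\le b_1\le V+2\varepsilon,\qquad \|K\chi\|_{L^2}+\|K\nabla\chi\|_{L^{3/2}}\le2\varepsilon,\qquad \int b_2e^{-2\chi}K^2\le\varepsilon^2 .
\end{equation}

By a partition of unity, write $V+\varepsilon=\sum_{k\ge1}V_k$ with $0\le V_k\in C_0^\infty(U_k)$, where the open sets $U_k\Subset\Omega$ form a locally finite family. For each $k$ choose $r$, smaller than the distance from ${\rm supp}\,V_k$ to $\pa U_k$, such that
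\[ \|V_k*\eta_r-V_k\|_\infty\le2^{-k-1}\varepsilon,\qquad \|V_k\|_{L^1}\,\sup_{U_k}K\,\big(\|G_r\|_{L^2}+\|\nabla G_r\|_{L^{3/2}}\big)\le2^{-k}\varepsilon .\]
Then cut the plane into small squares. In each square $Q$ with $\int_QV_k>0$, pick a point $x_j$ with $V_k(x_j)>0$ that has not been used before. Set $2\pi\alpha_j=\int_QV_k$ and $r_j=r$. If the squares are small enough, then $\alpha_j<1$, and the finite Riemann sum $2\pi\sum\alpha_j\eta_r(\cdot-x_j)$ is uniformly within $2^{-k-1}\varepsilon$ of $V_k*\eta_r$.

Summing over $k$ gives the first condition in (\ref{three}). By the triangle inequality, the terms $\alpha_jG_{r_j}$ contribute at most $\varepsilon$ to the second.

We choose the $\sigma_j$ last. By (\ref{G}), if they are small enough, the terms $(1-\alpha_j)G_{\sigma_j}$ also contribute at most $\varepsilon$. On the disk $|x-x_j|\le\sigma_j$ we have
\[ e^{-\chi}\le e^{-\alpha_jG_{r_j}(x-x_j)}\le C(\sigma_j/r_j)^{\alpha_j}. \]
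So the $j$-th term of $b_2$ contributes at most $2^{-j}\varepsilon^2$ to the last integral in (\ref{three}) when $\sigma_j$ is small enough. This proves the claim.

{\it Step 2: the field.} By the Weierstrass theorem, there is a holomorphic function $F$ on $\Omega$ whose zeros are exactly the $x_j$, all simple. Near $x_j$, the function $\chi+\log|\cdot-x_j|$ is smooth. Hence $\Psi=\log|F|+\chi$ is smooth on $\Omega$, and $\Delta\Psi=b_1+b_2$ by (\ref{G}). Put
\[ a=\nabla^\perp\Psi,\qquad A=A_0+a,\qquad m=Fe^{-\Psi}. \]
Then $A$ and $m$ are smooth, $|m|=e^{-\chi}\le1$, and
\begin{equation}\label{Bbig}
B=B_0+b_1+b_2\ge B_0+V+b_2\ge b_2\ge0 .
\end{equation}
Away from the $x_j$, the Cauchy--Riemann equations give $\nabla_am=-(\nabla\chi+i\nabla^\perp\chi)m$. Therefore $|\nabla_am|\le\sqrt2\,|\nabla\chi|$ and, for the connection $\nabla_a$, $(\nabla_1+i\nabla_2)m=0$. Since $H_a=-(\nabla_1-i\nabla_2)(\nabla_1+i\nabla_2)+\Delta\Psi$, we get $H_am=(b_1+b_2)m$.

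{\it Step 3: an approximate solution.} The Leibniz rule and the equation for $u$ give
\[ (H_A+1)(mu)=(b_1-V)mu+b_2mu-2\,\nabla_am\cdot\nabla_{A_0}u .\]
Pair this with $\varphi\in C_0^\infty(\Omega)$ and use (\ref{three}). The first term contributes at most $2\varepsilon\|\varphi\|$. By (\ref{Bbig}) and (\ref{basic}), the second contributes at most
\[ \Big(\int b_2|mu|^2\Big)^{1/2}\Big(\int b_2|\varphi|^2\Big)^{1/2}\le\varepsilon\,h_A(\varphi)^{1/2}. \]
The third contributes at most $2\sqrt2\,\|K\nabla\chi\|_{L^{3/2}}\|\varphi\|_{L^3}$, which we estimate by (\ref{sob}). Thus $mu$ satisfies (\ref{res}) for the operator $H_A$, with $\kappa=C\varepsilon$ and $C$ an absolute constant.

If $H_A$ were essentially self-adjoint, Lemma \ref{Lapp} with $U=1$ would give $\|mu\|\le C\varepsilon$. But $1-|m|\le\chi$, so $\|mu\|\ge1-\|K\chi\|_{L^2}\ge1-2\varepsilon$. For small $\varepsilon$ this is a contradiction. \qed

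\subsection{Planar domains: proof of Theorem \ref{T2}(ii)}
Since $\lambda$ has bounded variation, it has a limit at $0$. This limit is at most $1$, because $I(w)<\infty$. If it is less than $1$, we replace $\lambda$ by a larger constant in $(3/4,1)$. So, after shrinking $\delta$, we may assume that $\lambda\ge3/4$. After enlarging $W$, we may also assume that $W=w(D)$ near $y_0$.

{\it The one-dimensional model.} Use the variable $s=\log(\delta/t)$, and let $X$ solve $\ddot X=\lambda^2X$ with $X(0)=1$ and $\dot X(0)=0$. Then $X\ge1$, and the Riccati equation gives $0\le\dot X/X\le\sup\lambda$. The function $Y=\dot X+\lambda X$ satisfies $dY=\lambda Y\,ds+X\,d\lambda$ and $X\le Y/\lambda$. Hence $d\log Y\le\lambda\,ds+|d\lambda|/\lambda$, and so $X\le C\exp\int_0^s\lambda$. It follows that $\rho(t)=t^{1/2}X(s)$ satisfies
\begin{equation}\label{rho}
\rho''=\Big(w-\frac1{4t^2}\Big)\rho,\quad |\rho'|\le\frac{C\rho}t,\quad \int_0^\delta\rho^2dt\le CI(w)<\infty,\quad \int_0^\delta\frac{\rho^2}{t^2}dt=\infty .
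\end{equation}

{\it The case of a smooth arc.} Near $y_0$, the function $D$ is smooth in $\Omega$, with $|\nabla D|=1$ and $\Delta D$ bounded. Take a smooth $A_0$ on $\Omega$ equal to $-\frac12\nabla^\perp\log D$ near $y_0$. Near that point,
\[ {\rm div}A_0=0,\qquad A_0\cdot\nabla D=0,\qquad |A_0|^2=\frac1{4D^2},\qquad B_0=\frac1{2D^2}+O(D^{-1}). \]
Choose a smooth $V$ on $\Omega$ with $0\le V-(W-B_0)_+\le1$. Near $y_0$ we have
\[ V=w(D)-\frac1{2D^2}+O(D^{-1})\ge\frac1{20D^2}. \]
Let $\zeta$ be a cut-off equal to $1$ near $y_0$, supported where all these relations hold, and put $u=\zeta\rho(D)\in L^2(\Omega)$. On the support of $\zeta$,
\[ H_{A_0}\rho(D)=-\rho''-\rho'\Delta D+\frac{\rho}{4D^2}. \]
By (\ref{rho}), $(H_{A_0}+V+1)u$ is therefore $O(\rho(D)/D)$, and it vanishes outside the support of $\zeta$. Since $D^{-2}\le20V$ on that support, the Cauchy--Schwarz inequality gives (\ref{res}) with a finite $\kappa$. But $\int V|u|^2=\infty$ by (\ref{rho}). Lemma \ref{Lapp} with $U=V$ shows that $H_{A_0}+V$ is not essentially self-adjoint. As $B_0+V\ge W\ge0$, Theorem \ref{Ttr} gives the required field.

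{\it The case of an isolated point.} Take $A_0=0$, $V$ as above, and $u=\zeta X(\log(\delta/D))$, where $D=|x-y_0|$ near $y_0$. Near $y_0$ we have $\Delta u=w(D)u$ and $V=w(D)+O(1)$. By (\ref{rho}), $u$ and $(-\Delta+V+1)u$ belong to $L^2$, while $\int V|u|^2=\infty$. We conclude in the same way. \qed

\subsection{The disk: proof of Theorem \ref{Tdisk}}
{\it (a) implies (b).} Suppose that $\mathcal L_a$ is in the limit circle case at $1$. We may assume that $a$ vanishes near $0$. Put $A_0=ra(r)\,d\theta$, so that $B_0=a'+a/r$, and choose a smooth radial $V$ with $0\le V-(W-B_0)_+\le1$. On radial functions, $H_{A_0}+V+1$ is a bounded perturbation of $\mathcal L_a$, so it is also in the limit circle case. Its radial solution which is regular at the origin then belongs to $L^2$. Theorem \ref{Ttr} gives a non-confining field with $B\ge W$.

{\it (b) implies (a).} Suppose that $|B|\ge W$ near the boundary and that $(H_A+1)u=0$ with $0\ne u\in L^2$. Replacing $(A,u)$ by $(-A,\bar u)$ if necessary, we may assume that $B\ge W$ near the boundary. With $J={\rm Im}(\bar u\nabla_Au)$, we have the pointwise identities
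\begin{equation}\label{pw}
\tfrac12\Delta|u|^2=|\nabla_Au|^2+|u|^2,\qquad |\nabla_Au|^2=|(\nabla_1+i\nabla_2)u|^2+B|u|^2+{\rm curl}\,J .
\end{equation}
Let $[\,\cdot\,]$ denote the mean over the circle of radius $r$, and put $\rho=[|u|^2]^{1/2}$. By the first identity, $\rho>0$ and $\rho'>0$ on some interval $[r_1,1)$, on which we may assume that $B\ge W$.

Let $\nabla_r$ and $\nabla_\tau$ be the covariant derivatives along the unit radial and angular vectors. On $[r_1,1)$ define $a$ by $[J_\tau]=-a\rho^2$, and extend it smoothly to $(0,1)$. We have $[{\rm Re}(\bar u\nabla_ru)]=\rho\rho'$ and $[{\rm Im}(\bar u\nabla_\tau u)]=-a\rho^2$. So the Cauchy--Schwarz inequality gives
\[ [|\nabla_Au|^2]\ge\rho'^2+a^2\rho^2,\qquad [|(\nabla_r+i\nabla_\tau)u|^2]\ge(\rho'+a\rho)^2 .\]
Moreover $|(\nabla_r+i\nabla_\tau)u|=|(\nabla_1+i\nabla_2)u|$ and $[{\rm curl}\,J]=-(a'+a/r)\rho^2-2a\rho\rho'$. Averaging the second identity in (\ref{pw}) and combining it with these bounds, we get
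\[ [|\nabla_Au|^2]\ge\rho'^2+a^2\rho^2+(W-a'-a/r)_+\,\rho^2 .\]
The first identity in (\ref{pw}) now yields $\mathcal L_a\rho\le0$.

Let $f$ solve $\mathcal L_af=0$ with the same Cauchy data as $\rho$ at $r_1$. The potential is nonnegative, so $f$ is positive and increasing. Also $(r(\rho'f-\rho f'))'\ge0$, so $f\le\rho$. Thus $f$ is square integrable near $1$. So is the independent solution $f\int_{r_1}^rds/(sf^2)$, which is at most $Cf$. Hence $\mathcal L_a$ is in the limit circle case, contrary to (b). \qed

\subsection{Solid tori: proof of Theorem \ref{Td}(ii)}\label{torus}
Let $M\subset\R^{d-1}$ be a smooth hypersurface diffeomorphic to the torus of dimension $d-2$. Dilate it so that the nearest-point projection onto $M$ and the signed distance $z_1$ to $M$ are smooth up to distance $2$. Put $z_2=x_d$, $z=(z_1,z_2)$, and
\[ \T=\{x\in\R^d:\ {\rm dist}(x,M\times\{0\})<1\}=\{|z|<1\}. \]
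For $d=3$ we can take the usual round solid torus. On $\T$ we have $D=1-|z|$, the forms $dz_1,dz_2$ are orthonormal, $\Delta z_1$ is bounded, and $\Delta z_2=0$. The image of Lebesgue measure under $z$ has a density bounded above and below on the unit disk. The form $\nu=dz_1\wedge dz_2$ is smooth on $\overline\T$, and $\nsp\nu=1$.

\begin{lemma}\label{Llift}
Let $\mathcal A$ be a smooth potential on the unit disk such that $H_{\mathcal A}$ is not essentially self-adjoint. Let $A_1$ be a smooth bounded $1$-form on $\T$, and put $A=z^*\mathcal A+A_1$. Then $H_A$ is not essentially self-adjoint.
\end{lemma}

\begin{proof}
Let $0\ne v\in L^2$ solve $(H_{\mathcal A}+1)v=0$ on the disk. Apply (\ref{agmon}) with $f=(D-\tau)_+$ and let $\tau\to0$. This gives $D\nabla_{\mathcal A}v\in L^2$. With $f=\min(1,(D/\tau-1)_+)$, it gives $\|fv\|^2\le4\int_{D<2\tau}|v/D|^2$. Since $v\neq0$, this forces $v/D\notin L^2$.

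Put $A'=z^*\mathcal A$ and $u=v\circ z$. Then $u$ and $D\nabla_{A'}u$ belong to $L^2(\T)$, but $u/D$ does not. Moreover
\begin{align*}
(H_{A'}+1)u&=-(\Delta z_1)\,(\nabla_1v)\circ z,\\
\langle(H_A+1)u,\varphi\rangle&=\langle(H_{A'}+1)u,\varphi\rangle+i\langle\nabla_{A'}u,A_1\varphi\rangle-i\langle A_1u,\nabla_A\varphi\rangle .
\end{align*}
The right-hand side of the second line is bounded by $C(\|\varphi/D\|+\|\nabla_A\varphi\|)$. By (\ref{hardy}), (\ref{res}) holds. If $H_A$ were essentially self-adjoint, Lemma \ref{Lapp} with $U=cD^{-2}$ would give $u/D\in L^2$, which is false.
\end{proof}

Take for $\mathcal A$ the potential given by Theorem \ref{T2}(ii) on the disk, with field $b\ge w(D)$ near the boundary, and take $A_1=0$. Then $B=(b\circ z)\,\nu$ is not confining, and its direction near the boundary is $\nu$. This proves Theorem \ref{Td}(ii). \qed

\subsection{Oscillating directions}

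\begin{proof}[Proof of Theorem \ref{Td}(iii)]
Put $e(t)=2/\log(1/t)$. The profile $w=(1-e)t^{-2}$ is tame near $0$, and $I(w)<\infty$. Take $\mathcal A$ and $b$ as in Section \ref{torus} for this profile. We shall construct a bounded $A_1$ which raises the norm of the field to $D^{-2}$ and changes its direction only slightly. By Lemma \ref{Llift}, the resulting field is not confining.

{\it A frame.} Let $\vartheta$ be the polar angle of $z$, and put $\xi_1=-|z|\,d\vartheta$, so that $dD\wedge\xi_1=\nu$. Extend the angular coordinates $\phi_1,\dots,\phi_{d-2}$ of $M$ to $\overline\T$ by making them constant on the normal disks. Their differentials are independent and orthogonal to $dz_1,dz_2$.
\begin{itemize}
\item If $d=3$, put $\phi=0$, $\xi_2=d\phi_1/|d\phi_1|$, and $\kappa=4\sqrt{e}$.
\item If $d\ge4$, put $\phi=\phi_2$ and $\xi_3=d\phi/|d\phi|$. Let $\xi_2$ be the normalised component of $d\phi_1$ orthogonal to $\xi_3$, and put $\kappa=4e/\min|d\phi|$.
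\end{itemize}
The forms $dD$ and $\xi_i$ are orthonormal. Below, $e$ and $\kappa$ are evaluated at $D$. Note that $\kappa=O(|\log D|^{-1/p})$.

{\it The perturbation.} Fix $k_0$ so large that $e\le1/10$ and $b\ge w(D)$ when $D\le2^{1-k_0}$. Choose a smooth $g:(0,1]\to[0,1]$ which vanishes for $t\ge2^{1-k_0}$, equals $1$ near each point $2^{-k}$ with $k\ge k_0$, and satisfies $\int_0^1g\,t^{-2}dt<\infty$. For $k\ge k_0$ choose $\psi_k\in C_0^\infty((2^{-k-1},2^{-k}))$, with values in $[0,1]$, equal to $1$ at all points of this interval where $g<1$. Define
\begin{align*}
\Gamma(t)&=-4\int_t^1(1-s)\,e(s)g(s)\,\frac{ds}{s^2},\qquad\qquad \Theta_k=m_k(D+\phi),\\
A_1&=\Gamma(D)\frac{\xi_1}{|z|}+\sum_{k\ge k_0}\frac{\psi_k(D)}{m_kD^2}\big(e\sin(2\Theta_k)\,\xi_1-\kappa\cos(\Theta_k)\,\xi_2\big),
\end{align*}
where the $m_k$ are large integers. The first term is smooth and bounded, and its differential is $4eg\,D^{-2}\nu$. The terms of the sum have disjoint supports. In the differential of the $k$-th term, everything except the part obtained by differentiating $\Theta_k$ is $O(1/m_k)$, for fixed $k$.

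So, if the $m_k$ grow fast enough, $A_1$ is bounded, and on $\{2^{-k-1}\le D\le2^{-k}\}$ the field of $z^*\mathcal A+A_1$ satisfies $D^2B=\Xi+R$. Here $\nsp R\le e$ and
\begin{equation}\label{Xi}
\Xi=(D^2b+4eg)\,\nu+\psi_k\,(dD+d\phi)\wedge\big(2e\cos(2\Theta_k)\,\xi_1+\kappa\sin(\Theta_k)\,\xi_2\big).
\end{equation}

{\it The norm.} We claim that $\nsp\Xi\ge1+e$, which gives $\nsp B\ge D^{-2}$. The coefficient of $dD\wedge\xi_1$ in $\Xi$ is
\[ \beta=D^2b+4eg+2e\psi_k\cos(2\Theta_k),\qquad\text{with } D^2b\ge1-e .\]
Where $g=1$, we have $\nsp\Xi\ge\beta\ge1+e$. Elsewhere $\psi_k=1$, and $\beta\ge1+e-4e\sin^2\Theta_k>0$. If $d=3$, then
\[ \nsp\Xi^2=\beta^2+16e\sin^2\Theta_k\ge(1+e)^2 .\]
If $d\ge4$, apply (\ref{dual}) with $N=dD\wedge\xi_1\pm\xi_3\wedge\xi_2$ to get
\[ \nsp\Xi\ge\beta+\kappa\,|d\phi|\,|\sin\Theta_k|\ge\beta+4e\sin^2\Theta_k\ge1+e .\]

{\it The direction.} By (\ref{Xi}), $D^2B=\beta_0\nu+O(\kappa)$ with $\beta_0\ge1/2$. Hence $\nsp{n-\nu}\le C|\log D|^{-1/p}$. Since $\nu$ is Lipschitz on $\overline\T$ and $D(x)\le d_R(x,y)$ for $y\in\pa\T$, the direction has modulus $K|\log t|^{-1/p}$.
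\end{proof}

\begin{proof}[Proof of Proposition \ref{Pball}]
We may assume that $W$ is smooth and positive. Put
\[ \Theta(x)=\int_0^{x_1}W(s,x_2,\dots,x_d)\,ds,\qquad A=\cos\Theta\,dx_2+\sin\Theta\,dx_3 .\]
Evaluating $B$ on the orthonormal pair $\pa_1$, $-\sin\Theta\,\pa_2+\cos\Theta\,\pa_3$ gives $\nsp B\ge\pa_1\Theta=W$. Since $A$ is bounded, the constant function $u=1$ satisfies (\ref{res}) with $V=0$. But $1/D\notin L^2(\Omega)$. By (\ref{hardy}) and Lemma \ref{Lapp}, $H_A$ is not essentially self-adjoint.
\end{proof}

\end{document}
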